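\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Or}{\mathcal O}

\title{Self-Similar Shock Solutions of the Einstein--Euler Equations with a Static Isothermal Exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-similar solutions of the Einstein--Euler equations with $p=\sigma\rho$ in which a subsonic wave with a regular centre drives a Lax shock into a static singular isothermal sphere, a problem that goes back to Cahill and Taub. For every $0<\sigma\le1/3$ we prove that exactly one such solution expands everywhere behind the shock, and that there are infinitely many others with oscillating velocity. The value $1/3$ is sharp: for larger $\sigma$ the number of oscillations is bounded, and for $\sigma\ge0.72$ there is no solution at all. When the exterior obeys a different law $p=\bar\sigma\rho$, we prove existence in an explicit range and show that it fails for $(\sigma,\bar\sigma)=(1/3,1/4)$.
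\end{abstract}

\section{Introduction}

The Einstein--Euler system describes a perfect fluid moving in its own gravitational field. It underlies the theory of relativistic stars, of gravitational collapse and of the early universe. As a hyperbolic system it admits shock waves, but few spacetimes are rigorously known that contain a shock together with a regular centre.

The study of self-similar shocks in this setting began with Cahill and Taub~\cite{CT}. They matched a flat Friedmann universe to a static sphere with density proportional to $r^{-2}$, obtaining a model of an explosion. They also announced a larger family of matchings in a sequel that never appeared (see~\cite{A}). Smoller and Temple developed the theory of shock matching~\cite{ST94} and extended the example to an explicit one-parameter family~\cite{ST95}.

These explicit solutions need different equations of state, $p=\sigma\rho$ inside and $p=\bar\sigma\rho$ outside, with $\bar\sigma<\sigma$ determined by $\sigma$. To describe a single fluid, the Friedmann interior must be replaced by one of its self-similar perturbations. These were found by Carr and Yahil~\cite{CY} and by Smoller and Temple~\cite{ST12}, and they are not explicit. They solve ordinary differential equations that are singular on a sonic surface (cf.~\cite{Bog,OP,GHJ}), and the difficulty is to decide whether the jump conditions can be met before this surface is reached.

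Alexander~\cite{A} proved that this is possible for pure radiation, $\sigma=\bar\sigma=1/3$; see also~\cite{ATS}. He constructed matchings for other parameters numerically, and left the existence of the full family as a conjecture~\cite[Sect.~6]{A}. To our knowledge, his theorem and the explicit family are the only existence results for this problem.

The Newtonian counterparts were computed numerically by Tsai and Hsu~\cite{TH} and by Shu et al.~\cite{Shu}. Recently Chen, Cai and Pacucci~\cite{CCP} computed relativistic solutions with a central black hole and radiative jump conditions. For smooth Newtonian collapse, Hunter~\cite{Hu} observed that the oscillation of regular static solutions about the singular one generates a discrete family of flows; Sandine~\cite{Sa} made this rigorous. We use the same mechanism for the oscillating solutions below.

In this work we solve the problem with $\bar\sigma=\sigma$ in the whole range $0<\sigma\le1/3$ allowed by kinetic theory. We prove existence and uniqueness of the expanding solution, and we construct infinitely many further solutions. The latter are new also for pure radiation. We then show that the picture changes exactly at $\sigma=1/3$, and that sufficiently stiff fluids admit no solution. Finally, we obtain existence in a large part of the triangle $0<\bar\sigma\le\sigma\le1/3$ and prove that the family does not fill this triangle. No step relies on numerical computation.

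Section~\ref{s:eq} recalls the field equations, and Section~\ref{s:tov} the static sphere and the jump conditions. Section~\ref{s:ss} formulates the self-similar problem. The result for a single equation of state is stated and proved in Section~\ref{s:main}, and that for two equations of state in Section~\ref{s:two}. The appendices contain the derivation of the reduced system and the technical estimates.

\section{Governing Equations}\label{s:eq}

In suitable units the Einstein--Euler equations are
\[
G_{\alpha\beta}=T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+p\,g_{\alpha\beta},\qquad p=\sigma\rho,\qquad 0<\sigma<1,
\]
where $\rho>0$ is the energy density and $\sqrt\sigma$ is the sound speed. We write a spherically symmetric metric in comoving form,
\[
-e^{2\phi}dt^2+e^{2\lambda}dR^2+r^2d\Omega^2,
\]
and set
\[
e_0=e^{-\phi}\partial_t,\quad e_1=e^{-\lambda}\partial_R,\quad U=e_0r,\quad\Gamma=e_1r,\quad A=\Gamma^2-U^2=1-\frac Mr .
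\]
Where $\Gamma>0$, the equations are equivalent to the Misner--Sharp system~\cite{MS}
\begin{equation}\label{MS}
\begin{aligned}
e_1p&=-(\rho+p)\,e_1\phi, & e_0\rho&=-(\rho+p)(e_0\lambda+2U/r),\\
e_0\Gamma&=U\,e_1\phi, & e_0U&=\Gamma\,e_1\phi-(M+pr^3)/(2r^2),\\
e_1M&=\rho r^2\Gamma, & e_0M&=-pr^2U .
\end{aligned}
\end{equation}
If $A>0$, then $v=U/\Gamma$ is the fluid velocity measured by observers at constant $r$.

\section{The static isothermal sphere and the jump conditions}\label{s:tov}

The static singular isothermal sphere with $p=\bar\sigma\rho$, $0<\bar\sigma<1$, is
\begin{equation}\label{TOV}
-r^{4\bar\sigma/(1+\bar\sigma)}d\bar t^{\,2}+\frac{dr^2}{\bar A}+r^2d\Omega^2,\qquad
\bar\rho=\frac{1-\bar A}{r^2},\qquad \bar z:=\frac{1-\bar A}{4\bar A}=\frac{\bar\sigma}{(1+\bar\sigma)^2}.
\end{equation}
We glue it to an interior solution along an outgoing timelike hypersurface, identifying points with the same $r$. Let $W$ be the speed of the hypersurface relative to the inner fluid. Its speed relative to the observers at constant $r$ is $\bar W=(W+v)/(1+Wv)$.

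The glued spacetime is a weak solution without surface layer precisely when $A$ is continuous and the Rankine--Hugoniot conditions hold~\cite{Is,ST94,A}. In the orthonormal frame of these observers the latter read $\bar W[T^{00}]=[T^{01}]$ and $\bar W[T^{01}]=[T^{11}]$. Inserting the value of $\bar W$, we obtain
\begin{equation}\label{RH}
A=\bar A,\qquad \rho(W-\sigma v)=\bar\rho(W+v),\qquad \rho(\sigma-Wv)=\bar\sigma\bar\rho(1+Wv).
\end{equation}
The Lax condition requires the shock to be subsonic behind and supersonic ahead:
\begin{equation}\label{Lax}
W^2<\sigma,\qquad \bar W^2>\bar\sigma .
\end{equation}

\section{Self-similarity and the reduced system}\label{s:ss}

Let $t>0$ and suppose that $\phi,\lambda,r/t$ and $t^2\rho$ depend only on $s=(1+\sigma)^{-1}\ln(R/t)$. A prime denotes $\partial_s$ at fixed $t$. The hypersurfaces $s=\text{const}$ move relative to the fluid with speed $W=Re^\lambda/(te^\phi)$. Our unknowns are
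\[
\eta=\frac{M}{\rho r^3},\qquad Q=\frac{(1+\sigma)^2}{4}\rho\,t^2e^{2\phi},\qquad w=\frac{W^2}{\sigma}.
\]
Throughout the paper we abbreviate
\begin{gather*}
\varepsilon=1-\eta,\qquad P=3\eta-1,\qquad B=(\eta+\sigma)P,\qquad C=1+\sigma-2\eta,\\
N=\frac1w-1,\qquad\mu=\frac{1-\sigma}{1+\sigma}.
\end{gather*}
Away from the sonic surface $w=1$, system \eqref{MS} is equivalent to
\begin{equation}\label{ODE}
\begin{aligned}
\eta'&=F, & F&:=(1+\sigma)\eta f-B,\\
Q'&=-(1-\sigma)fQ,\qquad & f&:=2(Q-\eta)/N,\\
w'&=2mw, & m&:=C+(1-\sigma)f;
\end{aligned}
\end{equation}
see Appendix~\ref{a:der}. There we also show that
\begin{equation}\label{vz}
v=\frac{\varepsilon W}{\eta+\sigma},\qquad
z:=\frac{1-A}{4A}=\frac{\sigma\eta wQ}{(\eta+\sigma)^2-\sigma\varepsilon^2w},\qquad
A'=-\rho r^2(\eta+\sigma)\varepsilon .
\end{equation}
Thus the fluid expands exactly where $\eta<1$, and $z$ increases there. For $w<1$ we have $|v|<1$, that is $A>0$, both when $\eta\ge1/3$ and when $0<\eta<1$ and $\varepsilon w\le\eta+\sigma$. This covers all the solutions constructed below.

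A regular centre corresponds to $(\eta,Q,w)\to(1/3,q,0)$ as $s\to-\infty$, where $q>0$ measures the central density. These points form a line of equilibria of \eqref{ODE} with transverse eigenvalues $-(1+3\sigma)$ and $\frac23(1+3\sigma)$. Hence exactly one orbit with $w>0$ leaves each of them~\cite{Fe}. We denote by $\Or_q$ its maximal extension in $0<w<1$, allowing also $q=0$ as an auxiliary value.

With $w$ as independent variable, the system has a regular singular point with exponents $0$ and $-3/2$. So $\Or_q$ is analytic in $(w,q)$ near $w=0$, and
\begin{equation}\label{centre}
Q=q+O(w),\qquad f=2\Big(q-\frac13\Big)w+O(w^2),\qquad P=\frac{3(1+\sigma)}{5(1+3\sigma)}f+O(w^2).
\end{equation}
The corresponding spacetime is smooth at the centre (Appendix~\ref{a:der}). It is the spacetime FLRW$(\sigma,a)$ of \cite{A} with $a^2=3q$, and $q=1/3$ gives the flat Friedmann universe.

\begin{definition}\label{def}
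A \emph{shock solution} is an initial arc of some $\Or_q$, $q>0$, on which $A>0$, joined at its end point to \eqref{TOV} so that \eqref{RH} and \eqref{Lax} hold. It is \emph{expanding} if $v>0$ on the whole arc.
\end{definition}

\begin{lemma}\label{l:jump}
Let $\kappa=\bar\sigma/\sigma$. At a point with $\eta\ne1$, conditions \eqref{RH} are equivalent to
\begin{equation}\label{curve}
w=w_s(\eta):=\frac{(\eta+\sigma)(1-\kappa\eta)}{(1-\eta)(1+\bar\sigma\eta)},\qquad
Q=Q_s(\eta):=\frac{\kappa(1+\sigma)(1-\eta)}{(1+\bar\sigma)(1-\kappa\eta)}.
\end{equation}
If $\bar\sigma\le\sigma$ and \eqref{RH} holds, then \eqref{Lax} is equivalent to $w<1$ and $\eta<1$.
\end{lemma}

\begin{proof}
By \eqref{vz}, $(W-\sigma v)/(W+v)=\eta$. Since $1-A=\eta\rho r^2$, each of the first two conditions in \eqref{RH} says that $\bar\rho=\eta\rho$. The third then becomes $Wv=(\sigma-\bar\sigma\eta)/(1+\bar\sigma\eta)$, which is $w=w_s$. For this value of $w$,
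\[
z=\frac{\sigma(1-\kappa\eta)Q}{(1+\sigma)(1+\bar\sigma)\varepsilon},\qquad
\bar W^2-\bar\sigma=\frac{\sigma(1-\bar\sigma)-2\bar\sigma(1-\sigma)\eta+\bar\sigma(1-\bar\sigma)\eta^2}{\varepsilon(\eta+\sigma)} .
\]
Hence $z=\bar z$ is equivalent to $Q=Q_s$. For $\bar\sigma\le\sigma$ the last numerator is at least $\bar\sigma(1-\sigma)\varepsilon^2$, so $\bar W^2-\bar\sigma$ has the sign of $\varepsilon$. Finally, if $\eta=1$, then \eqref{RH} forces $\bar\sigma=\sigma$ and $\bar W=W$, which violates \eqref{Lax}.
\end{proof}

For $\bar\sigma=\sigma$ the admissible end points therefore form the curve
\begin{equation}\label{curve1}
\Sigma:\qquad \eta<1,\qquad Q=1,\qquad w=w_s(\eta)=\frac{\eta+\sigma}{1+\sigma\eta}.
\end{equation}
On $\Sigma$ we have $N=(1-\sigma)\varepsilon/(\eta+\sigma)$ and $f=2(\eta+\sigma)/(1-\sigma)$.

\section{Main result and proof for a single equation of state}\label{s:main}

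\begin{theorem}\label{t:main}
Let $\bar\sigma=\sigma\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\sigma\le1/3$, there is exactly one expanding shock solution.
\item If $\sigma\le1/3$, then for every sufficiently large $n$ there is a shock solution whose velocity has exactly $2n$ zeros between the centre and the shock. Along this sequence $q\to\infty$, and the density ratio across the shock tends to $1$.
\item If $\sigma>1/3$, then $q$ and the number of zeros of $v$ are bounded, over all shock solutions, by a constant depending only on $\sigma$.
\item If $\sigma>\sigma_*:=(7+2\sqrt{70})/33=0.719\ldots$, there is no shock solution.
\end{enumerate}
\end{theorem}

Subsection~\ref{ss:orb} describes the orbits $\Or_q$. Parts (i) and (ii) are proved in Subsections~\ref{ss:exp} and~\ref{ss:osc}, and the remaining parts in Subsection~\ref{ss:stiff}.

\subsection{Investigation of the orbits}\label{ss:orb}

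Since $N'=-2(1+N)m$, differentiation of $f$ gives
\begin{equation}\label{fprime}
f'=\frac{2H}{N}+fK,\qquad H:=f(m-2\eta)+B,\qquad K:=2C+(1-\sigma)f .
\end{equation}
The role of $\sigma=1/3$ becomes visible in the variable $g=f-P$. Substitution yields
\begin{equation}\label{gform}
\begin{aligned}
F&=(1+\sigma)\eta g-\sigma P\varepsilon,\\
m&=2\sigma+(1-3\sigma)\eta+(1-\sigma)g,\\
K&=(1+3\sigma)\varepsilon+(1-\sigma)g,\\
H&=(1-\sigma)g^2+(1-3\sigma)(2\eta-1)g+3\sigma P\varepsilon,
\end{aligned}
\end{equation}
and $g'=2H/N+J$, where
\begin{equation}\label{J}
J:=fK-3F=(1-\sigma)g^2+\big(4\sigma-(1+9\sigma)\eta\big)g+(1+6\sigma)P\varepsilon .
\end{equation}

We also use $Z=wQ$, which satisfies $Z'=KZ$, and two quantities whose derivatives contain no sonic denominator:
\begin{equation}\label{jh}
j=\ln(Z\eta^{-\mu}),\qquad h=\ln(Q\sqrt w),\qquad j'=\beta:=\varepsilon b,\qquad h'=C .
\end{equation}
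Here $b=4-3\mu-\mu\sigma/\eta$, so that $1+3\sigma\le b<4$ for $\eta\ge1/3$. In terms of $Z$,
\begin{equation}\label{split}
F=F_0+\Phi,\qquad F_0=\varepsilon\big((1-2\sigma)\eta+\sigma\big),\qquad\Phi=\frac{2(1+\sigma)\eta(Z-\eta)}{1-w}.
\end{equation}
The static sphere itself is the orbit $\mathcal T=\{\eta=1,\ g=0\}=\{\eta=Z=1\}$, which no $\Or_q$ can meet.

By the \emph{first arc} of $\Or_q$ we mean the maximal initial arc on which $\eta<1$.

\begin{lemma}\label{l:signs}
Let $0<\sigma<1$.
\begin{enumerate}[(i)]
\item Along $\Or_q$ we have $Q<\eta<1/3$ if $q<1/3$, $Q=\eta=1/3$ if $q=1/3$, and $Q>\eta>1/3$ if $q>1/3$. In the last case $Q'<0$.
\item If $q\ne1/3$, then $\eta'$ has the sign of $q-1/3$ as long as $1/5<\eta<1$.
\item If $q>1/3$, all zeros of $\varepsilon$ are simple. Moreover $g>0$ on the first arc, and also at its end point if $\eta=1$ is reached.
\end{enumerate}
\end{lemma}

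\begin{proof}
All signs are correct near the centre by \eqref{centre}.

(i) The line $Q=\eta=1/3$ is invariant. Off this line, $\eta'$ has the sign of $Q-1/3$ on $\{\eta=1/3\}$, and $(Q-\eta)'=B$ has the sign of $\eta-1/3$ on $\{Q=\eta\}$. Hence both open regions are forward invariant.

(ii) At a zero of $F$ with $1/5<\eta<1$ we have
\[
(1-\sigma)g=\mu\sigma\varepsilon P/\eta>-2\sigma\varepsilon,\qquad H=f\big(2\sigma\varepsilon+(1-\sigma)g\big).
\]
Thus $H/f>0$ and $K>0$, and $F'=(1+\sigma)\eta f'$ has the sign of $f$. So $F$ has no first zero.

(iii) At $\eta=1$ we have $\eta'=(1+\sigma)g$, which is nonzero off $\mathcal T$. At $g=0$ we have $g'=P\varepsilon(1+6\sigma+6\sigma/N)$, which is positive for $1/3<\eta<1$.
\end{proof}

In particular, a shock solution with $\bar\sigma=\sigma$ has $q>1$, and $Q>1$ before the shock. For $q>1/3$ the first arc lies in the sector
\[
\mathcal S=\{1/3<\eta<1,\ g>0,\ 0<w<1\}.
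\]
If $\sigma\le1/3$, then $m\ge2\sigma$ in $\mathcal S$. First arcs are then graphs over $w$. Their parts with $w\le w_1<1$ solve a nonsingular equation and stay bounded for bounded $q$, so we may pass to limits in $q$ along them.

The next two lemmas are proved in Appendices~\ref{a:large} and~\ref{a:sonic}.

\begin{lemma}\label{l:large}
Let $0<\sigma<1$ and $0<w_1<1$. For large $q$ the orbit $\Or_q$ reaches $w=w_1$ while $Q>1$. The first such point depends continuously on $q$. As $q\to\infty$, it tends to the point of $\mathcal T$ with $w=w_1$, and the number of zeros of $\varepsilon$ preceding it tends to infinity.
\end{lemma}

\begin{lemma}\label{l:sonic}
Let $\bar\sigma=\sigma\le1/3$. There are $N_1,c_1>0$, depending only on $\sigma$, such that the following holds for $0<N_0<N_1$.
\begin{enumerate}[(i)]
\item Suppose that an arc in $\mathcal S$ runs from $N=N_1$ to a point with $N=N_0$, $Q=1$ and $w\le w_s(\eta)$. Then $g\le c_1/\ln(N_1/N_0)$ at its initial point.
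\item The backward orbit of the point of $\Sigma$ with $N=N_0$ reaches $N=N_1$ within $\mathcal S$, and $\varepsilon\le Ng/\sigma$ along it.
\end{enumerate}
\end{lemma}

\subsection{The expanding solution}\label{ss:exp}

Let $\sigma\le1/3$. On the open set of those $q>1$ whose first arc reaches $Q=1$, define the smooth function
\[
\Psi(q)=\ln\frac{w}{w_s(\eta)}\bigg|_{Q=1}.
\]
Its zeros are exactly the expanding shock solutions. As was done in \cite{RTX} for radial shocks in Minkowski space, we derive uniqueness from the sign of the derivative of the matching function at its zeros.

\begin{lemma}\label{l:trans}
If $\Psi(q)=0$, then $d\Psi/dq>0$.
\end{lemma}

\begin{proof}
On first arcs $j'=\beta>0$, so we may regard $\eta$ and $h$ as functions of $(j,q)$. Put
\[
X=\partial_q\eta,\qquad Y=\partial_qh,\qquad y=\frac{NX}{2Y},\qquad\Theta=-\frac{\beta_\eta}{\beta},\qquad S=2-\Theta C .
\]
For $1/3<\eta<1$ we have $\varepsilon/\eta^2<6$ and $b\ge1+3\sigma\ge6\sigma$. Therefore
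\begin{equation}\label{TS}
\varepsilon\Theta=1-\frac{\mu\sigma\varepsilon}{\eta^2b}\in[0,1],\qquad
\varepsilon S=2\varepsilon(1-\varepsilon\Theta)+(1-\sigma)\varepsilon\Theta\in\Big(0,\frac43\Big].
\end{equation}
Appendix~\ref{a:var} shows that, while $Y>0$,
\begin{equation}\label{Ric}
\begin{aligned}
Y'&=-\frac{2Sy}{N}\,Y,\\
y'&=-\Phi+y\Big[\partial_\eta F_0-2(1+\sigma)+(1-\mu)\frac\Phi\eta+\Theta F\Big]+\frac{2y}{N}(Sy-1-\sigma),
\end{aligned}
\end{equation}
and that at the centre
\begin{equation}\label{Ric0}
Y\to\frac1{2q},\qquad y\to\frac{2(1+\sigma)}{15(1+3\sigma)}<\frac29=\lim\frac\varepsilon3 .
\end{equation}

\noindent\textbf{Step 1:} We show that $Y>0$ and $y<\varepsilon/3$ on the first arc. At a point where $y=\varepsilon/3$, inserting $\Phi=F-F_0$ in \eqref{Ric} gives
\begin{align*}
\Big(y-\frac\varepsilon3\Big)'={}&\frac F3\Big[(1-\mu)\frac\varepsilon\eta+\varepsilon\Theta-2\Big]
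+\frac\varepsilon3\Big[(1-2\sigma)\eta-1-2\sigma-(1-\mu)\frac{F_0}\eta\Big]\\
&+\frac{2\varepsilon}{3N}\Big[\frac{\varepsilon S}3-1-\sigma\Big].
\end{align*}
Here $F>0$ by Lemma~\ref{l:signs}, while $1-\mu\le1/2$, $\varepsilon/\eta<2$ and $F_0>0$. By \eqref{TS}, all three terms are negative. Thus $y<\varepsilon/3$ as long as $Y>0$. Then $Y'\ge-2\varepsilon SY/(3N)$, so $Y$ cannot reach zero.

\smallskip
\noindent\textbf{Step 2:} We evaluate the variation at the shock. There $N=(1-\sigma)\varepsilon/(\eta+\sigma)$, and hence
\[
\frac{\mu y}{N\eta}<\frac{\eta+\sigma}{3(1+\sigma)\eta}<1 .
\]
Since $\ln Q=2h-j-\mu\ln\eta$, we obtain
\[
\partial_q\ln Q=2Y-\frac{\mu X}{\eta}=2Y\Big(1-\frac{\mu y}{N\eta}\Big)>0.
\]
Write this number as $(1-\sigma)f\tau$ with $\tau>0$. Along the level $Q=1$ we then have
\[
\frac{dj}{dq}=\beta\tau,\qquad\frac{d\eta}{dq}=X+F\tau=\frac{2\eta Y}\mu-B\tau .
\]
From $\Psi=j+\mu\ln\eta-\ln w_s(\eta)$ it follows that
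\[
\frac{d\Psi}{dq}=(\beta-kB)\tau+\frac{2k\eta Y}\mu,\qquad k=\frac{\mu\sigma\varepsilon^2}{\eta(\eta+\sigma)(1+\sigma\eta)}>0 .
\]
As $P/\eta<2$, we have $kB<2\sigma\varepsilon<\beta$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $\mathcal U$ be the open set on which $\Psi$ is defined and negative. It is bounded by Lemma~\ref{l:large}. It contains all $q$ slightly larger than $1$, because $dQ/dw<0$ at the centre and $Q=1$ is then reached at a small value of $w$.

We claim that every boundary point $q_*>1$ of $\mathcal U$ is a zero of $\Psi$. Take $q_i\to q_*$ in $\mathcal U$ such that the points of $\Or_{q_i}$ with $Q=1$ converge to some $(\eta_*,1,w_*)$.

If $w_*=1$, Lemma~\ref{l:sonic}(i) shows that $g\to0$ at $N=N_1$. In the limit we obtain an initial arc of $\Or_{q_*}$ with $\eta\le1$ that ends at $g=0$. This contradicts Lemma~\ref{l:signs}(iii).

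Hence $w_*<1$, and the arcs converge to an initial arc of $\Or_{q_*}$ ending at $(\eta_*,1,w_*)$. On it $\eta\le\eta_*<1$ by Lemma~\ref{l:signs}(i),(ii). So $\Psi(q_*)$ is defined and nonpositive. It vanishes because $q_*\notin\mathcal U$, which proves the claim.

By Lemma~\ref{l:trans}, a zero of $\Psi$ is the right end point of a component of $\mathcal U$ and is never a left end point. Every component therefore begins at $1$. Thus $\mathcal U=(1,q_0)$, and $q_0$ is the only zero of $\Psi$.
\end{proof}

\subsection{The oscillating solutions}\label{ss:osc}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
We work in the plane $N=N_1$ with coordinates $(\varepsilon,g)$. The orbit $\mathcal T$ meets it at the origin. By Lemma~\ref{l:sonic}, the backward orbits of the points of $\Sigma$ with $\eta$ near $1$ trace a continuous curve $\gamma$ in the quadrant $\varepsilon,g>0$. This curve tends to the origin as $\eta\to1$. Let $d>0$ be the distance of its other end from the origin.

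Along $\Or_q$ write $(\varepsilon,g)=\varrho(\sin\vartheta,-\cos\vartheta)$, with $\varrho>0$ and $\vartheta\to\pi/2$ at the centre. At a zero of $\varepsilon$ we have $\vartheta'=1+\sigma$. So $\lfloor\vartheta/\pi\rfloor$ counts the zeros passed. Let $x(q)$ be the first point of $\Or_q$ in the plane, and let $\vartheta(q)$ be the angle there. By Lemma~\ref{l:large}, both are continuous for large $q$, with $x(q)\to0$ and $\vartheta(q)\to\infty$.

For each large $n$ there is thus a compact interval $I_n$ on which $\vartheta(q)$ runs from $2n\pi$ to $(2n+1)\pi$ and stays between these values. Moreover $\min I_n\to\infty$. For large $n$ the path $x(I_n)$ lies in the half-disc $\{\varepsilon\ge0,\ \varrho<d\}$, avoids the origin, and joins the negative $g$-axis to the positive one. It separates the origin from the semicircle $\varrho=d$, and so it meets $\gamma$.

The orbit through an intersection point has exactly $2n$ zeros of $\varepsilon$ before that point. Afterwards it stays in $\mathcal S$ until it reaches $\Sigma$. The intersection points tend to the origin, so $\eta\to1$ at the shock, and $\rho/\bar\rho=1/\eta\to1$.
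\end{proof}

\subsection{The case $\sigma\in(1/3,1)$}\label{ss:stiff}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
After multiplication by $N$, the vector field in the variables $(\eta,g,N)$ is
\[
\big(NF,\ 2H+NJ,\ -2N(1+N)m\big).
\]
At $(1,0,0)$ its eigenvalues are $0$, $2(1-3\sigma)<0$ and $-2(1-\sigma)<0$. The curve $N=H=0$ is a centre manifold consisting of equilibria, so this point is Lyapunov stable.

Apply Lemma~\ref{l:large} with $w_1$ close to $1$. For all large $q$, the orbit $\Or_q$ enters a small neighbourhood of $(1,0,0)$ while $Q>1$, and satisfies $|g|<1$ from then on. On $\Sigma$, however,
\begin{equation}\label{gs}
g=\frac{1+\sigma+(3\sigma-1)\eta}{1-\sigma},
\end{equation}
which exceeds $2$. Hence $q$ is bounded over all shock solutions.

Next consider an interval between two consecutive zeros of $\varepsilon$ on which $\varepsilon>0$. Let $\varepsilon_0$ be the maximum of $\varepsilon$ there. At the maximum $F=0$, so \eqref{split} gives $Z<\eta$ and hence $j<-(1-\mu)\varepsilon_0$. At the right end point $F>0$ and $\eta=1$, so $j>0$. Since $j'\le4\varepsilon_0$, these two points are at least $(1-\mu)/4$ apart in $s$.

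Now use $(\ln Q+\mu\ln\eta)'=-\mu B/\eta<0$. If $\varepsilon_0\ge1/2$, then $\ln Q$ drops by at least $\mu\ln2$ between the two points. Otherwise $B/\eta\ge1/2$, and it drops by at least $\mu(1-\mu)/8$. The total drop of $\ln Q$ before the shock is $\ln q$, so the number of such intervals is bounded.
\end{proof}

The ratio $\psi=f/P$ is positive on $\Or_q$ for $q>1/3$. By \eqref{fprime} and \eqref{centre},
\begin{equation}\label{psi}
\frac{\psi'}\psi=\frac{H}{Q-\eta}+K-\frac{3F}P,\qquad\psi\to\frac{5(1+3\sigma)}{3(1+\sigma)}\quad\text{at the centre}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}(iv)]
Put $c=(1+\sigma)/(2(1-\sigma))>1$. At a point with $\psi=c$, $1/3<\eta<1$ and $Q\ge1$, we have $H=P\varepsilon\big(c(1+\sigma)/2+\sigma\big)$ and $Q-\eta\ge\varepsilon$. Hence
\[
\frac{\psi'}\psi\le\Lambda(\eta):=P\Big(\frac{c(1+\sigma)}2+\sigma\Big)+2C+\frac{1+\sigma}2P-3\big((1+\sigma)c\eta-\eta-\sigma\big).
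\]
The function $\Lambda$ is affine, with
\[
\Lambda\Big(\frac13\Big)=\frac{5(1+3\sigma)}3-(1+\sigma)c=\frac{7+14\sigma-33\sigma^2}{6(1-\sigma)},\qquad
\Lambda(1)=\frac{1+4\sigma-9\sigma^2}{1-\sigma}.
\]
Both values are negative for $\sigma>\sigma_*$.

Suppose that a shock solution exists, and consider the maximal interval with $\eta<1$ that ends at the shock. If it begins at the centre, then initially $\psi<c$, because $\Lambda(1/3)<0$. Otherwise it begins at $\eta=1$ with $g<0$, and so with $\psi<1<c$. In both cases $\psi<c$ persists up to the shock. But on $\Sigma$ we have $\psi/c=4(\eta+\sigma)/((1+\sigma)P)>1$, a contradiction.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item The radiation shock is referred to as unique in \cite{A,ATS}. Theorem~\ref{t:main} shows that it is unique among expanding waves, but not among all matchings with an interior FLRW$(1/3,a)$.
\item Definition~\ref{def} requires a subsonic interior. For expanding $C^1$ profiles with $\bar\sigma=\sigma$ this follows from the Lax condition. Indeed, at a last sonic point before the shock we would have $Q=\eta\le1$ and $m\le0$, and differentiating $fN=2(Q-\eta)$ gives $H=0$. Now
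\[
(1-\sigma)H=m^2-(1+\sigma)m+2\eta C+(1-\sigma)B,
\]
and $2\eta C+(1-\sigma)B$ is concave in $\eta$ and positive at $\eta=1/3$ and $\eta=1$. Thus $\eta<1/3$, and $m\le0$ gives $f<0$. The orbit then stays in the invariant region $Q<\eta<1/3$ and cannot reach $\Sigma$.
\end{enumerate}
\end{remark}

\section{The problem with two equations of state}\label{s:two}

We now allow the equation of state to change across the shock, as it does in the explicit solutions of \cite{CT,ST95}. Let $\eta_c$ be the positive root of
\[
\Pi(\eta)=(1-\sigma)\eta^2-(1-5\sigma)\eta-2\sigma(1-\sigma).
\]
It lies between $(1-\sigma)/2$ and $1$, where $\Pi$ is negative and positive respectively. Set
\[
\sigma_c=\frac{\sigma(2\eta_c+\sigma-1)}{\eta_c\big((1-\sigma)\eta_c+2\sigma\big)}\in(0,\sigma).
\]
One has $\sigma_c=\sigma-4\sigma^3+O(\sigma^4)$ as $\sigma\to0$, and $\sigma_c=(\sqrt{33}-5)/4=0.186\ldots$ for $\sigma=1/3$.

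\begin{theorem}\label{t:two}
\begin{enumerate}[(i)]
\item Let $0<\sigma\le1/3$. An expanding shock solution exists for every $\bar\sigma\in(0,\sigma_c)$, and for every $\bar\sigma$ in a neighbourhood of $\sigma$.
\item For $\sigma=1/3$ and $\bar\sigma=1/4$ there is no shock solution.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
At the solution of Theorem~\ref{t:main}(i), the map $(q,s)\mapsto(Q-Q_s(\eta),\,w-w_s(\eta))$ has nonzero Jacobian, because $Q'<0$ and $d\Psi/dq>0$. The inequalities \eqref{Lax} are strict. So the implicit function theorem gives a solution for $\bar\sigma$ near $\sigma$.

Let $\bar\sigma<\sigma_c$. On $(0,1)$ the function $w_s$ increases from $\sigma$ to $\infty$. It equals $1$ at the point $\eta_1$ determined by
\[
\kappa=\frac{2\eta_1+\sigma-1}{\eta_1((1-\sigma)\eta_1+2\sigma)} .
\]
The right-hand side increases from $0$ to $1$ on $((1-\sigma)/2,1)$. Hence $1/3\le(1-\sigma)/2<\eta_1<\eta_c$. Substituting this value of $\kappa$ in \eqref{curve}, we find
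\begin{equation}\label{CJ}
Q_s(\eta_1)-\eta_1=\frac{(1-\eta_1)\,\Pi(\eta_1)}{(\eta_1+\sigma)^2-\sigma(1-\eta_1)^2}<0 .
\end{equation}

\smallskip
\noindent\textbf{Case I:} $Q_s(1/3)\le1/3$. For $0\le q<1/3$, follow $\Or_q$ as long as $w\le w_s(\eta)$. On this arc $w\le w_s(1/3)<1$, $\varepsilon w<\eta+\sigma$ and $-2\eta/N\le f<0$. At $\eta=1/5$ these bounds would give
\[
\frac1N<\frac{1+5\sigma}{3-5\sigma}\le\frac{1+5\sigma}{1+\sigma},\qquad F\ge\frac2{25}\Big(1+5\sigma-\frac{1+\sigma}N\Big)>0 .
\]
So $\eta>1/5$ on the arc, and $\eta'<0$ by Lemma~\ref{l:signs}(ii).

The function
\[
E:=(1+\sigma)\eta C+(1-\sigma)B=(1-5\sigma)\eta^2+(6\sigma-2\sigma^2)\eta-\sigma(1-\sigma)
\]
increases on $[1/5,1/3]$, and $E(1/5)=(1+15\sigma^2)/25>0$. At a zero of $m$ we have
\[
(1-\sigma)f=-C,\quad K=C,\quad(1-\sigma)F=-E,\quad(1-\sigma)H=E+(1-\sigma)\eta C,\quad\frac2N\ge\frac{C}{(1-\sigma)\eta}.
\]
Therefore $m'=-2F+(1-\sigma)f'\ge(2+C/\eta)E/(1-\sigma)>0$ there. Thus $m$ stays positive, and $(w-w_s(\eta))'>0$.

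The bounded quantity $\sqrt w\,\eta^{-\mu}$ has logarithmic derivative $E/((1+\sigma)\eta)$, which has a positive lower bound. The arc therefore ends at finite $s$, by a transversal crossing of $w=w_s(\eta)$. The same is true for $q=1/3$. The value of $Q-Q_s(\eta)$ at the crossing is continuous in $q\in[0,1/3]$. It is negative for $q=0$, where $Q\equiv0$, and nonnegative for $q=1/3$. So it vanishes for some $q>0$.

\smallskip
\noindent\textbf{Case II:} $Q_s(1/3)>1/3$. Let $\mathcal V$ be the set of $q>1/3$ whose first arc contains a point with $z=\bar z$ and $w<w_s(\eta)$. It is open, since $z'>0$ on first arcs. If a first arc reaches $\eta=1$, then $Z>1$ there, and so $z>\sigma/(1+\sigma)^2>\bar z$. Hence Lemma~\ref{l:large} with $w_1=\sigma$ shows that $\mathcal V$ contains all large $q$.

Let $q_*\ge1/3$ be the left end point of the unbounded component of $\mathcal V$. Let $(\eta_*,Q_*,w_*)$ be a limit of the above points as $q\downarrow q_*$. We regard $z$ as the function of $(\eta,Q,w)$ in \eqref{vz}, which increases in $Q$ and in $w$.

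If $q_*=1/3$, then $\eta_*=Q_*=1/3$ and
\[
\bar z=z(1/3,1/3,w_*)<z\big(1/3,Q_s(1/3),w_s(1/3)\big)=\bar z,
\]
which is absurd. If $w_*=1$, then $Q_*\ge\eta_*\ge\eta_1$. The function
\[
z(\eta,\eta,1)=\frac{\sigma}{1-\sigma+4\sigma/\eta-\sigma(1-\sigma)/\eta^2}
\]
increases for $\eta>(1-\sigma)/2$. By \eqref{CJ} we get $\bar z\ge z(\eta_1,\eta_1,1)>z(\eta_1,Q_s(\eta_1),1)=\bar z$, again absurd.

So $q_*>1/3$ and $w_*<1$, and the limit point lies on $\Or_{q_*}$. It belongs to the first arc, because $z>\bar z$ where that arc reaches $\eta=1$. As $q_*\notin\mathcal V$, we have $w_*=w_s(\eta_*)$. Together with $z=\bar z$, this is \eqref{curve}.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $\nu=4-9\eta+3\eta^2$. At the shock, \eqref{curve} gives
\[
N=\frac{2\nu}{(P+2)(4-3\eta)},\qquad Q-\eta=\frac{4\nu+3\eta^2}{5(4-3\eta)} .
\]
The Lax condition means $\eta<1$ and $\nu>0$, whence $\eta<5/9$ and $Q>\eta$. By Lemma~\ref{l:signs}(i), $q>1/3$ and $0<P<2/3$. Consequently
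\[
(4-3\eta)\big[18(Q-\eta)-P(23N+2)\big]=\nu\Big(\frac{72}5-\frac{46P}{P+2}\Big)+\frac25(72\eta^2-75\eta+20)>0,
\]
since $P/(P+2)<1/4$ and the last quadratic has no real root. With $\omega=1/N$, this says that the shock point satisfies
\begin{equation}\label{bar}
\psi>\frac{23+2\omega}9,\qquad 0<P<\frac23 .
\end{equation}

We show that \eqref{bar} persists backward along $\Or_q$. While it holds, $F=P(4\eta\psi/3-\eta-1/3)>0$, so $P$ decreases backward. For $\sigma=1/3$, equations \eqref{gform} and \eqref{psi} give
\begin{align*}
\tfrac34\psi'&=\omega\big[P(\psi-1)^2+1-\tfrac12P\big]-\psi\big[\psi-\tfrac52+\tfrac14P(1+2\psi)\big],\\
\tfrac34\omega'&=\big(1+(\psi-1)P\big)\,\omega(1+\omega).
\end{align*}
At a point with $\psi=(23+2\omega)/9$ we therefore have
\[
\frac34\Big(\psi-\frac{2\omega}9\Big)'=-\frac{44\omega^2-32\omega+23}{162}+P\,\frac{88\omega^2+308\omega-1265}{324}.
\]
This expression is affine in $P$, and at $P=2/3$ it equals $-(44\omega^2-404\omega+1334)/486$. The quadratics at $P=0$ and $P=2/3$ both have negative discriminant, so the expression is negative for $0\le P\le2/3$.

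Hence \eqref{bar} holds all the way back to the centre. There $\psi\to5/2<23/9$ by \eqref{psi}, a contradiction.
\end{proof}

\section{Conclusion}

For every linear equation of state with $0<\sigma\le1/3$, there is exactly one expanding self-similar wave with a regular centre that drives a Lax shock into the static isothermal sphere. If oscillations of the velocity are allowed, there are infinitely many such waves. Regularity at the centre and the Lax condition thus do not select a unique explosion. Pure radiation is the stiffest fluid for which arbitrarily many oscillations occur. For two equations of state, we have proved existence in an explicit region and exhibited a gap in the family.

Several finer questions remain open. We have not determined the exact range of $\sigma\in(1/3,\sigma_*]$ for which solutions exist, nor the exact extent of the gap in $\bar\sigma$. Theorem~\ref{t:main}(ii) does not cover small $n\ge1$ and does not assert uniqueness for given $n$. The dynamical stability of the solutions has not been considered.

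\appendix

\section{Derivation of the reduced system}\label{a:der}

Put $L=te^\phi$ and $x=r/((1+\sigma)L)$. For a function $\chi$ homogeneous of degree $d$ in $(t,R)$,
\[
(1+\sigma)WL\,e_1\chi=\chi',\qquad(1+\sigma)L\,e_0\chi=(1+\sigma)d\,\chi-\chi'.
\]
For the moment, define $\eta$ and $f$ by $r'=(\eta+\sigma)r$ and $\rho'=-(1+\sigma)f\rho$. Then
\begin{equation}\label{UG}
U=\varepsilon x,\qquad\Gamma=(\eta+\sigma)x/W,\qquad\rho r^2=4Qx^2 .
\end{equation}
Euler's relation $M=L(e_0+We_1)M$ and the last line of \eqref{MS} give $M=\eta\rho r^3$, in agreement with Section~\ref{s:ss}.

The first line of \eqref{MS} reads $\phi'=\sigma f$ and $\lambda'=f-2\eta$. This yields the equations for $Q$ and $w$, together with
\[
\frac{x'}x=\eta+\sigma-\sigma f,\qquad\frac{\Gamma'}\Gamma=\frac{\eta'}{\eta+\sigma}+P-f .
\]
The equation for $e_0\Gamma$ is $\Gamma'/\Gamma=-\sigma f\varepsilon/(\eta+\sigma)$, that is, $\eta'=F$. It follows that $U'=(\eta+\sigma)(2\eta-f)x$. The equation for $e_0U$ then becomes $f-2\eta=f/w-2Q$, that is, $fN=2(Q-\eta)$.

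Conversely, take an orbit $\Or_q$ with $q>0$. Define $\phi$ and $r/t$ by integrating $\phi'=\sigma f$ and $r'=(\eta+\sigma)r$, and recover $\lambda$ and $\rho$ from $w$ and $Q$. The first two lines of \eqref{MS} then hold with $\eta\rho r^3$ in place of $M$. Moreover
\[
\Gamma\Gamma'=-x^2\varepsilon(\eta+\sigma)\frac fw,\qquad UU'=x^2\varepsilon(\eta+\sigma)(2\eta-f),\qquad(\eta\rho r^2)'=4Qx^2\varepsilon(\eta+\sigma).
\]
Hence $\Gamma^2-U^2+\eta\rho r^2$ is constant. It is positive near the centre, and we normalise it to $1$ using the free factor in $r$. Then $M=\eta\rho r^3$ and $M'=(\eta+\sigma)\rho r^3$, which gives the last line of \eqref{MS}. Formulas \eqref{vz} follow from \eqref{UG} and $1-A=\eta\rho r^2$.

The normalisation reads $x^2=\sigma w/\big((\eta+\sigma)^2+\sigma w(4\eta Q-\varepsilon^2)\big)$, and $d\phi/dw=\sigma f/(2mw)$ is analytic at $w=0$. So $r^2/t^2$ is an analytic function of $w$ with a simple zero. Thus $\phi$, $\Gamma$, $t^2\rho$ and $tU/r$ are analytic in $r^2/t^2$, with $\Gamma=1$ at $r=0$. The metric
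\[
-e^{2\phi}dt^2+\Gamma^{-2}(dr-Ue^\phi dt)^2+r^2d\Omega^2
\]
and the fluid variables are therefore smooth at the centre for $t>0$.

\section{The proof of Lemma \ref{l:large}}\label{a:large}

In the variables $(\eta,Z,\theta)$ with $\theta=1/Q$, the system is
\[
\eta'=F,\qquad Z'=KZ,\qquad\theta'=(1-\sigma)f\theta,\qquad f=\frac{2Z(1-\theta\eta)}{1-\theta Z}.
\]
It is regular at $\theta=0$, and $\Or_q$ is the unstable orbit of $(1/3,0,1/q)$. As $q\to\infty$, its initial arcs converge to those of an orbit $\Or_\infty$ in the plane $\theta=0$. On $\Or_\infty$ we have $w=0$, $f=2Z>0$ and $\eta>1/3$.

This orbit is the regular static solution, which is known to spiral into $(\eta,Z)=(1,1)$; see~\cite{Co}. We include a short proof. In the plane $\theta=0$,
\[
\eta'=\eta^{1+\mu}\big[2(1+\sigma)(e^j-1)+\delta(\eta)\big],\qquad\delta(\eta)=2(1+\sigma)-B\eta^{-1-\mu}.
\]
We have $\delta(1)=0$ and
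\[
\eta\,\partial_\eta\ln(B\eta^{-1-\mu})=\frac1P-\frac\sigma{\eta+\sigma}+\frac{2\sigma}{1+\sigma}>0\qquad\text{for }\eta>\frac13.
\]
Indeed, the negative term is dominated by the first term if $\eta<1/2$ and by the last one otherwise. So $\delta$ has the sign of $\varepsilon$. The function
\[
V=2(1+\sigma)(e^j-1-j)+\int_\eta^1\beta(\xi)\,\xi^{-1-\mu}\,d\xi
\]
is nonnegative and proper on $\{\eta\ge1/3,\ j\in\mathbb R\}$, and $V'=-\beta\delta\le0$. By LaSalle's principle, $\Or_\infty$ tends to $(1,1)$. The linearisation there has trace $-(1+3\sigma)$ and determinant $2(1+6\sigma+\sigma^2)$, so it is a stable focus. Hence $\varepsilon$ has infinitely many zeros on $\Or_\infty$, all simple. Any finite number of them persists on $\Or_q$ for large $q$, at arbitrarily small $w$.

In the variables $(\eta,Z,w)$ we have $f=2(Z-w\eta)/(1-w)$. The point $(1,1,0)$ is hyperbolic, with stable manifold in $w=0$ and unstable orbit $\mathcal T$, on which $m=1-\sigma>0$. For large $q$, the orbit $\Or_q$ comes arbitrarily close to this point with $w>0$. It then follows $\mathcal T$ and crosses $w=w_1$ transversally. At the crossing $Q\to1/w_1>1$, and $Q$ is larger before it. \qed

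\section{Estimates near the sonic surface}\label{a:sonic}

We prove Lemma~\ref{l:sonic}. In $\mathcal S$ we have $m\ge2\sigma$, so $N$ increases along backward orbits and can serve as parameter. Put
\[
\mathcal D=(1+N)\,m\,N\frac d{dN}=-\frac N2\frac d{ds},\qquad\text{so that}\qquad\mathcal D\varepsilon=\frac{NF}2,\qquad\mathcal Dg=-H-\frac{NJ}2 .
\]
We take $N_1\le1/4$.

(i) At the end point $f=2\varepsilon/N\le2(\eta+\sigma)/(1-\sigma)$. So $g\le2$ by \eqref{gs}, and $\varepsilon=fN/2\le2N$. By \eqref{gform},
\[
\frac{d\varepsilon}{dN}=\frac F{2(1+N)m}\le\frac{1+\sigma}{2(1-\sigma)}\le1 .
\]
Thus $\varepsilon\le2N\le1/2$ on the whole arc. Consequently $H\ge\frac23g^2$ and $J\ge-3g$, whence
\[
\mathcal Dg\le-\tfrac23g^2+2Ng .
\]
In particular $g\le2$ persists, and $2\sigma\le(1+N)m\le4$. It follows that
\[
N\frac d{dN}\frac1g\ge\frac16-\frac N{\sigma g},\qquad\text{and so}\qquad N\frac d{dN}\frac{e^{N/\sigma}}g\ge\frac16 .
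\]
Integration gives the claim with $c_1=6e^{N_1/\sigma}$.

(ii) The starting point lies in $\mathcal S$ by \eqref{curve1} and \eqref{gs}. Let $\zeta=\varepsilon/(Ng)$. On $\Sigma$,
\[
\zeta=\frac{\eta+\sigma}{1+\sigma-(1-3\sigma)\eta}\le\frac{1+\sigma}{4\sigma}<\frac1\sigma .
\]
While the backward orbit stays in $\mathcal S$ with $N\le N_1$, the bounds $g\le2$ and $\varepsilon\le2N$ from (i) apply. Furthermore
\[
\mathcal D\zeta=\frac F{2g}+\zeta\Big(\frac Hg-m-Nm+\frac{NJ}{2g}\Big).
\]
By \eqref{gform},
\[
\frac Fg\le1+\sigma,\qquad\frac Hg-m=-2\sigma-(1-3\sigma)\varepsilon+3\sigma PN\zeta .
\]
By \eqref{J}, $J/g$ is bounded for $\zeta\le1/\sigma$. Hence at $\zeta=1/\sigma$ we have $\mathcal D\zeta\le(1+\sigma)/2-2+c_2N$, where $c_2$ depends only on $\sigma$. This is negative once $N_1$ is small, so $\zeta<1/\sigma$ persists.

It remains to exclude an exit from $\mathcal S$. An exit through $g=0$ would force $\varepsilon=0$, and the orbit would meet $\mathcal T$. A backward exit through $\eta=1$ with $g>0$ is impossible, because $\eta'>0$ there. Finally $\eta\ge1/2$. So the orbit reaches $N=N_1$ within $\mathcal S$. \qed

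\section{Auxiliary calculations for the uniqueness of the expanding solution}\label{a:var}

In the coordinates $(\eta,j,h)$ we have $Z=e^j\eta^\mu$ and $w=e^{2(j-h)}\eta^{2\mu}$. From \eqref{split} and $2(1+\sigma)(1-\mu)=4\sigma$,
\[
F_h=-\frac{2\Phi}N,\qquad F_\eta=\partial_\eta F_0+(1+\mu)\frac\Phi\eta+\frac{2\mu\Phi}{\eta N}-4\sigma\eta\Big(1+\frac1N\Big).
\]
Differentiating $d\eta/dj=F/\beta$ and $dh/dj=C/\beta$ with respect to $q$ gives
\[
X'=(F_\eta+\Theta F)X-\frac{2\Phi}NY,\qquad Y'=-SX .
\]
Therefore
\[
y'=-\Phi+y\Big(\frac{N'}N+F_\eta+\Theta F\Big)+\frac{2Sy^2}N .
\]
Since $m=1+\sigma-2\sigma\eta+\mu\Phi/\eta$ and $N'/N=-2m(1+1/N)$,
\[
\frac{N'}N+F_\eta=\partial_\eta F_0+(1-\mu)\frac\Phi\eta-2(1+\sigma)\Big(1+\frac1N\Big).
\]
This proves \eqref{Ric}.

Near the centre, $\eta$ and $Q$ are analytic functions of $q$ and $Z_0:=3^{-\mu}e^j=qw+O(w^2)$. By \eqref{centre} and $h=\frac12\ln(QZ)$,
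\[
\eta=\frac13+\frac{2(1+\sigma)}{5(1+3\sigma)}\Big(1-\frac1{3q}\Big)Z_0+O(Z_0^2),\qquad h=\frac12\ln(qZ_0)+O(Z_0).
\]
Differentiation in $q$ at fixed $Z_0$ yields
\[
X=\frac{2(1+\sigma)}{15(1+3\sigma)}\,\frac wq+O(w^2),\qquad Y=\frac1{2q}+O(w),
\]
which proves \eqref{Ric0}.

\end{document}
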